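\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Nonnegative curvature on $S^2\times\R^2$]{A short classification of the metrics of nonnegative curvature on $S^2\times\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gromoll--Tapp classification of complete nonnegatively curved metrics on $M^2\times\R^2$, and correct its statement for the torus and the Klein bottle. The argument works for souls of any dimension.
\end{abstract}
\maketitle

\section{Introduction}

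An open manifold $E$ of nonnegative sectional curvature contains a soul: a closed totally geodesic submanifold $\Sigma$ whose inclusion is a homotopy equivalence and whose normal bundle $\nu$ is diffeomorphic to $E$~\cite{CG}. Gromoll and Tapp~\cite{GT} found that when $E=S^2\times\R^2$, the metric itself can be described. It is a Riemannian quotient
\begin{equation}\label{form}
\big((M,g_0)\times(\R^2,g_F)\times\R\big)/\R
\end{equation}
with $M=S^2$, where $\R$ translates the last factor and moves each of the other two by the flow of a Killing field, possibly zero. Our aim is a simpler proof of their classification, which reads as follows.

\begin{theorem}\label{main}
Let $M$ be a closed connected surface, and let $E$ be $M\times\R^2$ with a complete metric of nonnegative sectional curvature.
\begin{enumerate}
\item If $M$ is $S^2$ or $\RP^2$, then $E$ is isometric to a quotient~\eqref{form}.
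\item If $M$ is a torus or a Klein bottle, then the universal cover of $E$ is the Riemannian product of a flat plane and a plane $(\R^2,g_F)$. The deck group acts on the second factor through the normal holonomy of the soul.
\end{enumerate}
\end{theorem}

Theorem 1.1 of~\cite{GT} (we refer to the arXiv version) asserts~\eqref{form} for every $M$. For the torus and the Klein bottle that assertion is false, as we show in Section~\ref{flat}. Part (2) is the local splitting that the argument of~\cite{GT} actually gives over a flat soul.

The substance of Theorem~\ref{main} is the case where $\nu$ is not flat. Here we need no assumption on the dimension of the soul.

\begin{theorem}\label{general}
Let $E$ be an open manifold of nonnegative sectional curvature with a soul $\Sigma$ of codimension two. If $\nu$ is trivial as a vector bundle and its connection is not flat, then $E$ is isometric to a quotient~\eqref{form} with $M=\Sigma$.
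\end{theorem}

The only earlier proof of Theorem~\ref{main} known to us is that of~\cite{GT}; see also the survey~\cite[Theorem 3.10]{Wi}. It splits a line off the universal cover of each distance sphere about the soul. It then shows that Riemannian submersions of $(S^2,g_0)\times\R$ with one-dimensional fibers are homogeneous, by a study of geodesics on $S^2$ together with~\cite{GG}, and finally matches fiber lengths and horizontal spaces with those of a model.

We keep the idea of splitting the distance spheres, in the form of Bochner's theorem, and dispense with the other two steps. Because a bounded affine function is constant, one rotation-invariant one-form is parallel on all the distance spheres at once (Lemma~\ref{key}). This form supplies the Killing fields, and~\eqref{form} follows by completing a square in the dual metric. The positivity of the resulting factors, left implicit in~\cite{GT}, is checked in Claim~\ref{bounded}.

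Besides the Soul Theorem and textbook facts, we use two results, both also used in~\cite{GT}.
\begin{itemize}
\item[(P)] (Perelman~\cite{P}.) There is a $C^1$ Riemannian submersion $\pi:E\to\Sigma$ with $\pi(\exp v)=p$ for all $v\in\nu_p$. If $V$ is a parallel normal field along a geodesic $\gamma$ of $\Sigma$, then $\exp V$ is a horizontal lift of $\gamma$ and is a geodesic.
\item[(S)] (Strake~\cite{S}, Yim~\cite{Y}.) If $\nu$ is flat, then $E$ is isometric to $(\tilde\Sigma\times F)/\pi_1(\Sigma)$. Here $F$ is a fiber of $\pi$, diffeomorphic to a Euclidean space, on which $\pi_1(\Sigma)$ acts isometrically through the normal holonomy. In particular $E=\Sigma\times F$ if that holonomy is trivial.
\end{itemize}

\section{Distance spheres about the soul}\label{spheres}

In this section $E$ is as in Theorem~\ref{general}. Orient $\nu$, and let $P$ be its unit circle bundle. Write $v\mapsto e^{i\alpha}v$ for the rotations of $P$, $\Theta$ for their generator, and $\omega$ for the connection form, with $\omega(\Theta)=1$. By a \emph{horizontal geodesic} of $P$ we mean a parallel unit normal field along a geodesic $\R\to\Sigma$. Rotations permute these curves.

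Since $\nu$ is not flat, some small geodesic triangle in $\Sigma$ has nontrivial holonomy. Shrinking the triangle to a point produces an interval of holonomy angles, and an interval generates the circle. Hence:
\begin{equation}\label{connect}
\text{any two points of $P$ are joined by a broken horizontal geodesic.}
\end{equation}

The first lemma is known. The statement about $\exp$ is due to Walschap~\cite{W}, and we include the short deduction from (P).

\begin{lem}\label{polar}
The map $\exp:\nu\to E$ is a diffeomorphism. In the polar coordinates $(r,v)\mapsto\exp(rv)$, the metric is $dr^2+h_r$, where
$$h_r=g_\Sigma+G^2\omega^2$$
for a positive function $G$ on $(0,\infty)\times P$. Each $h_r$ has nonnegative curvature, and the horizontal geodesics of $P$ are geodesics of every $h_r$.
\end{lem}

\begin{proof}
Let $V$ be a parallel normal field along a geodesic $\gamma$ of $\Sigma$. Write $\exp V(0)=\exp W(0)$ with $W(0)$ a shortest possible normal vector. By (P), it is based at $\gamma(0)$. Extend it to a parallel field $W$ along $\gamma$. The geodesics $\exp V$ and $\exp W$ are horizontal lifts of $\gamma$ from the same point, so they coincide. Thus $d(\exp V(t),\Sigma)\le d(\exp V(0),\Sigma)$, and equality holds by symmetry.

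As $E$ is noncompact, some $v\in P$ satisfies $d(\exp(rv),\Sigma)=r$ for all $r>0$. By the preceding paragraph and~\eqref{connect}, every $v\in P$ does. So $\Sigma$ has no cut locus, and $\exp$ is a diffeomorphism.

By (P), the vertical space of $\pi$ is spanned by $\partial_r$ and $\Theta$, and its horizontal space is $\ker\omega\subset TP$. With the Gauss lemma, this gives the form of the metric. The second fundamental form $\frac12\partial_rh_r=G(\partial_rG)\,\omega^2$ of a distance sphere has rank at most one, so by the Gauss equation $h_r$ has nonnegative curvature. Finally, $(P,h_r)\to\Sigma$ is a Riemannian submersion with horizontal space $\ker\omega$, which gives the last statement.
\end{proof}

An \emph{angle function} is a smooth map $\theta:P\to\R/2\pi\Z$ with $\theta(e^{i\alpha}v)=\theta(v)+\alpha$. It is the same thing as an oriented orthonormal trivialization of $\nu$. The next lemma is the main step. Note that the rotations are not yet known to be isometries.

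\begin{lem}\label{key}
There is an angle function $\theta$ such that $d\theta$ is parallel on $(P,h_r)$ for every $r>0$.
\end{lem}

\begin{proof}
Start with any angle function $\vartheta$. By the Hodge theorem, for each $r$ there is a function $u_r:P\to\R$ such that $\eta_r=d\vartheta+du_r$ is harmonic for $h_r$. By Bochner's theorem $\eta_r$ is parallel for $h_r$, so $\eta_r(\sigma')$ is constant for every horizontal geodesic $\sigma$.

Fix $r$ and $\alpha$, and put $f(v)=u_r(e^{i\alpha}v)-u_1(v)$. Since $d\vartheta$ is rotation-invariant,
$$(f\circ\sigma)'=\eta_r\big((e^{i\alpha}\sigma)'\big)-\eta_1(\sigma'),$$
which is constant. Thus $f\circ\sigma$ is a bounded affine function on $\R$, and so is constant. By~\eqref{connect}, $f$ is constant on $P$.

Taking $\alpha=0$ shows that $\eta_r=\eta_1$. Taking $r=1$ shows that $u_1$ differs from its rotation by a constant, and this constant is zero because the two functions have the same maximum. Hence $\theta=\vartheta+u_1$ is an angle function, and $d\theta=\eta_r$ for all $r$.
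\end{proof}

We also record how to recognize a quotient metric; the construction is Cheeger's~\cite{C}. Let $W$ be a Killing field with flow $\rho_s$ on a complete Riemannian manifold $N$, and let $\R$ act on $N\times\R$ by $(x,t)\mapsto(\rho_sx,t+s)$. The map $(x,t)\mapsto\rho_{-t}x$ identifies the quotient with $N$, and at $(x,0)$ it pulls a covector $\zeta$ back to $\zeta-\zeta(W)\,dt$. Pulling back by a Riemannian submersion preserves the lengths of covectors, so the quotient metric is given by
\begin{equation}\label{cheeger}
|\zeta|^2=|\zeta|_N^2+\zeta(W)^2.
\end{equation}

\section{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{general}]
Use $\exp$ and the angle function of Lemma~\ref{key} to identify $E$ with $\Sigma\times\R^2$. Then $(r,\theta)$ are polar coordinates on $\R^2$ and $\Theta=\partial_\theta$. The form $\beta=d\theta-\omega$ is rotation-invariant and vanishes on $\Theta$, so it is a one-form on $\Sigma$. Let $X$ be its dual vector field for $g_\Sigma$.

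\begin{claim}\label{killing}
$X$ is a Killing field of $g_\Sigma$, and $c=|X|_\Sigma^2+G^{-2}$ depends only on $r$.
\end{claim}

\begin{proof}
If $\sigma$ is a horizontal geodesic over $\gamma$, then $\lb X,\gamma'\rb=d\theta(\sigma')$ is constant. Hence $\lb\nabla_{\gamma'}X,\gamma'\rb=0$ for every geodesic $\gamma$, which is the Killing equation. The function $c$ is the squared $h_r$-length of the parallel form $d\theta=\beta+\omega$.
\end{proof}

In particular, $G$ does not depend on $\theta$. The next claim is a case of the standard estimates for a submersion with bounded $A$-tensor; compare~\cite{T}.

\begin{claim}\label{bounded}
$G$ is bounded.
\end{claim}

\begin{proof}
Let $3\kappa^2$, with $\kappa\geq0$, be the maximal sectional curvature of $\Sigma$, and let $D$ be its diameter. Fix $r$, and let $A$ be the $A$-tensor of $(P,h_r)\to\Sigma$. Since $h_r$ has nonnegative curvature, O'Neill's formula~\cite{O} gives
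\begin{equation}\label{oneill}
\tfrac12\,G\,|d\omega(x,y)|=|A_xy|\le\kappa
\end{equation}
for orthonormal horizontal $x,y$. Applied to one fixed pair with $d\omega(x,y)\ne0$, this bounds $\min_PG(r,\cdot)$ independently of $r$.

Along a unit-speed horizontal geodesic $\sigma$, the field $J=\Theta$ is a Jacobi field of length $G$, because each $e^{i\alpha}\sigma$ is a geodesic. The vertical part of $J'$ has length $|G'|$. Its horizontal part has length at most $\kappa G$, since $\lb J',y\rb=-\lb J,A_{\sigma'}y\rb$ for horizontal $y$. Therefore
$$GG''+(G')^2=|J'|^2-\lb R(J,\sigma')\sigma',J\rb\le(G')^2+\kappa^2G^2,$$
that is, $G''\le\kappa^2G$. If $\sigma$ starts at a minimum of $G(r,\cdot)$, then $G'(0)=0$, and Sturm comparison gives $G(t)\le G(0)\cosh\kappa t$. Such geodesics reach every fiber of $P$ by time $D$, and $G(r,\cdot)$ is constant on fibers. So $\max_PG(r,\cdot)\le\cosh(\kappa D)\min_PG(r,\cdot)$.
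\end{proof}

By the two claims, $\inf c>\max|X|_\Sigma^2$. Choose $b>0$ with
$$\max|X|_\Sigma^2<b^2<\inf c.$$
Consider a covector $\zeta=\xi+\lambda\,dr+\mu\,d\theta$, where $\xi\in T^*\Sigma$. Writing it as $(\xi+\mu\beta)+\lambda\,dr+\mu\omega$ and using Lemma~\ref{polar}, we find
\begin{align*}
|\zeta|^2&=|\xi+\mu\beta|_\Sigma^2+\lambda^2+G^{-2}\mu^2\\
&=|\xi|_\Sigma^2+2\mu\,\xi(X)+\lambda^2+c(r)\mu^2\\
&=\Big[|\xi|_\Sigma^2-b^{-2}\xi(X)^2\Big]+\Big[\lambda^2+\big(c(r)-b^2\big)\mu^2\Big]+\zeta\big(b^{-1}X+b\Theta\big)^2.
\end{align*}
By the choice of $b$, both brackets are positive definite. The first is dual to a metric $g_0$ on $\Sigma$. It is invariant under the flow of $X$, since $g_\Sigma$ and $X$ are. The second is dual to the rotation-invariant metric
$$g_F=dr^2+\frac{d\theta^2}{c(r)-b^2}.$$
This metric extends smoothly over the origin. Indeed, for any fixed $p\in\Sigma$, the second bracket is the restriction of the smooth form $|\zeta|^2-b^2\zeta(\Theta)^2$ to covectors with $\xi=0$ along $\{p\}\times\R^2$, and that form is positive definite at the origin, where $\Theta=0$.

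We have obtained~\eqref{cheeger} for $N=(\Sigma,g_0)\times(\R^2,g_F)$ and $W=b^{-1}X+b\Theta$, for $r>0$ and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The soul is a closed manifold homotopy equivalent to $M$, so it is diffeomorphic to $M$. Homotopy equivalences of closed surfaces preserve $w_1$, so $w_1(\Sigma)=w_1(E)|_\Sigma$ and $\nu$ is orientable. The Euler class of $\nu$ is the restriction of a compactly supported class in $H^2(E;\Z)$, the Thom class. That class vanishes on $M\times\{x\}$ for $x$ far away, so it is zero in $H^2(E;\Z)$. Thus $\nu$ is trivial.

Let $M$ be $S^2$ or $\RP^2$. If $\nu$ is not flat, Theorem~\ref{general} applies. If $\nu$ is flat, then for any angle function $\vartheta$ the one-form $d\vartheta-\omega$ on $\Sigma$ is closed, hence exact. The holonomy is therefore trivial, and $E$ is a Riemannian product by (S). This is~\eqref{form} with both Killing fields zero.

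Let $M$ be a torus or a Klein bottle. Then $\Sigma$ is flat by Gauss--Bonnet. If $\nu$ were not flat,~\eqref{oneill} would hold with $\kappa=0$ and force $d\omega=0$, a contradiction. So $\nu$ is flat, and (S) gives part (2).
\end{proof}

\section{Flat souls}\label{flat}

Over a flat soul, the argument of~\cite{GT} passes from a local product to a global one. The familiar flat manifolds obtained from screw motions show that this step fails. We check that they do not have the form~\eqref{form} either, so the division into two cases in Theorem~\ref{main} is necessary.

\begin{prop}
If $M$ is a torus or a Klein bottle, then $M\times\R^2$ has a complete flat metric that is not isometric to any quotient~\eqref{form}.
\end{prop}

\begin{proof}
Let $E$ be the quotient of Euclidean $\R^2\times\C$ by the group generated by
$$(x,y,z)\mapsto(x,y+1,z),\qquad(x,y,z)\mapsto(x+1,\pm y,-z),$$
with the sign $+$ for the torus and $-$ for the Klein bottle. The map $(x,y,z)\mapsto(x,y,e^{-i\pi x}z)$ induces a diffeomorphism $E\to M\times\C$. A parallel field on $E$ has no $\C$-component, so its flow preserves the proper function $|z|$. Its orbits are therefore bounded.

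Suppose that $E$ has the form~\eqref{form}, with Killing fields $X$ on $M$ and $Y$ on $\R^2$. Identify $E$ with $M\times\R^2$ so that~\eqref{cheeger} holds with $W=X+Y$. We claim that $E$ has a nonzero parallel field tangent to the slices $\{p\}\times\R^2$.

If $Y=0$, the slices are flat planes that split off isometrically, and the claim is clear. Suppose $Y\ne0$. By~\eqref{cheeger}, $Y$ is a Killing field of $E$, and $|X+Y|\le1$ and $|X|\le|X|_{g_0}$ in the metric of $E$. So $Y$ lifts to a bounded Killing field of $\R^4$, which must be constant. Hence $Y$ is parallel, proving the claim.

A slice is thus a plane carrying a nowhere vanishing vector field with bounded orbits. This contradicts the Poincar\'e--Bendixson theorem.
\end{proof}

\end{document}
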